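# Congruence formats for delay and weak bisimilarity with lookahead, negative premises and recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokkink and van Glabbeek gave congruence formats for rooted and unrooted delay and weak bisimilarity, and left open how to admit lookahead. We prove a congruence theorem that contains theirs and admits both lookahead and negative tests on running processes. From it we derive a rule format with finite certificates. Up to the equivalence in question, this format defines every compositional operator, which no lookahead-free ntyft/ntyxt format does. For positive rules whose premises test variables, we also give a necessary and sufficient condition for congruence in all extensions by constants. Finally, we obtain lean and full congruence formats for recursion.

## 1. Introduction

### Previous results

Bloom [1] and van Glabbeek [8] gave the "cool" formats for weak and delay bisimilarity. These lie within positive GSOS, apart from an extension in [8] for a special kind of auxiliary operator with lookahead.

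Fokkink and van Glabbeek [5, Theorems 4–7] proved congruence of the four equivalences for complete, *delay resistant* specifications in suitable subformats of the ready simulation format. Some negative premises are allowed, but two restrictions remain:

* There is no *lookahead*: the target of one premise cannot be tested by another.
* An argument holding a running process is tested by at most one premise, which must be positive.

Lookahead was handled for concrete semantics in [6], and its treatment for weak semantics is posed as an open question in [5, §7]. The sequel [7], on stability and divergence, still excludes it.

A second line of work uses *lax models*, in which the rules remain valid for weak transitions. It is due to Bonchi, Petrişan, Pous and Rot [3], and was developed in [13, 14]. It gives sufficient conditions for monotone GSOS-style rules, without lookahead or negative premises.

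For recursion, van Glabbeek [9] showed that *strong* bisimilarity is a lean congruence in the ntyft/ntyxt format and a full congruence in its positive fragment. He lists formats for weak versions of bisimilarity as an open problem.

### New results

All results hold for both delay and weak bisimilarity.

* **Theorem A** is a congruence theorem, rooted and unrooted, for rules with lookahead and negative premises. It contains Theorems 4–7 of [5] (Proposition 5).
* **Theorem B** gives a rule format that has neither of the two restrictions above. For a finite specification, membership is witnessed by finitely many finite derivations.
* **Theorem C** shows that this format defines every compositional operator up to equivalence. It also exhibits an operator in the format that no ready simulation specification can express. So the improvement on [5] is strict even up to weak bisimilarity.
* **Theorem D** characterises congruence in all extensions by constants, for positive rules whose premises test variables. This class includes positive GSOS.
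* **Theorem E** shows that, in the format, the rooted equivalences are lean congruences for recursion, and full congruences if the rules are positive.

The soundness condition below adapts the lax models of [3]. Liquid and frozen arguments are as in [5]. We also use the classical view of weak bisimilarity as strong bisimilarity of a saturated system, the strong congruence argument of [2, 11], and Howe's method [12]. We do not extend modal decomposition itself, and we do not treat branching or η-bisimilarity.

## 2. Preliminaries

### Equivalences

Labels $\alpha,\beta,\gamma$ range over $A\cup\{\tau\}$, and $a,b,c$ over the nonempty set $A$ of visible actions. Fix either the *delay case* or the *weak case*.

In a labelled transition system (LTS), write $p\Rightarrow_0^\alpha q$ if there is a path from $p$ to $q$ with label word in $\tau^*\alpha$ (delay case) or in $\tau^*\alpha\tau^*$ (weak case). The relation $\Rightarrow_1^\alpha$ additionally allows the empty path when $\alpha=\tau$. We call $m\in\{0,1\}$ a *mode*.

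A *simulation pair* consists of relations $R_0\subseteq R_1$ such that
$$p\,R_m\,q\ \text{ and }\ p\xrightarrow{\alpha}p'\quad\text{imply}\quad q\Rightarrow_m^\alpha q'\ \text{ for some $q'$ with }p'\,R_1\,q'.$$
Following a path step by step shows that the same conclusion holds if $p\Rightarrow_m^\alpha p'$. Hence the transitive closures of a simulation pair again form a simulation pair.

Let $(\approx_0,\approx_1)$ be the largest simulation pair of symmetric relations. Then $\approx_1$ is delay or weak bisimilarity, and $\approx_0$ is its rooted version.

### Specifications

A *TSS* $P$ is a set of rules
$$\frac{H}{s\xrightarrow{\alpha}u},\qquad s=f(x_1,\dots,x_n).$$
The set $H$ consists of positive premises $H^+=\{t_j\xrightarrow{\beta_j}y_j\}_j$ and a set $H^-$ of negative premises $t\overset{\gamma}{\nrightarrow}$. The $x_i$ and $y_j$ are distinct variables, and no other variables occur. The *dependency order* on premises, given by "$y_j$ occurs in $t_k$", is well-founded.

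These are the pure ntyft rules, and they allow lookahead. Every ntyft/ntyxt specification is equivalent to one of this form [4]. A TSS is *positive* if it has no negative premises.

Let $S$ be a set of closed transitions. A literal $p\overset{\gamma}{\nrightarrow}$ *holds in $S$* if $p$ has no $\gamma$-transition in $S$. Let $\Gamma S$ be the least set of transitions closed under those closed rule instances whose negative premises hold in $S$.

The operator $\Gamma$ is antitone. Let $L$ be the least fixed point of $\Gamma^2$, and let $U=\Gamma L$. Then $L\subseteq U$ and $\Gamma U=L$. The TSS is *complete* if $L=U$, and this set $T$ is then its LTS. This agrees with the definition by well-supported proofs used in [5]; see [9, §II]. Positive TSSs are complete.

For an LTS $G$, let $P+G$ be $P$ with the states of $G$ added as fresh constants and its transitions added as axioms.

We use a form of stratification [10].

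**Lemma 1.** Rank the closed terms in a well-order. Suppose that in every closed rule instance whose positive premises lie in $\Gamma\emptyset$, the left-hand sides of positive premises have rank at most that of the source, and those of negative premises have smaller rank. Then $P$ is complete.

*Proof.* The transitions in $\Gamma S$ from terms of rank $\kappa$ depend only on the transitions in $S$ from terms of smaller rank. Since $U=\Gamma L$ and $L=\Gamma U$, induction on the rank gives $L=U$. ∎

### Typing

Fix a set $\Lambda$ of *liquid* arguments $(f,i)$. The other arguments are *frozen*. A position in a term is liquid if all arguments enclosing it are liquid. Put $m_{f,i}=m$ if $(f,i)\in\Lambda$, and $m_{f,i}=0$ otherwise.

A pair $R_0\subseteq R_1$ is *compatible* if, for both modes,
$$p_i\,R_{m_{f,i}}\,q_i\ \text{ for all }i\quad\text{implies}\quad f(\vec p)\,R_m\,f(\vec q).$$
A complete TSS is **$\Lambda$-compositional** if $(\approx_0,\approx_1)$ is compatible. In that case $\approx_0$ is a congruence, and so is $\approx_1$ if all arguments are liquid.

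For a rule as above, put $|x_i|_m=m_{f,i}$ and $|y_j|_m=1$. For a term $t$, let $|t|_m$ be the maximum over its variables, or $0$ if it has none. A variable $v$ is *running* if $|v|_1=1$.

The TSS is **$\Lambda$-typed** if running variables occur only at liquid positions in targets and in left-hand sides of premises. For any such target or left-hand side $t$ and any compatible pair, structural induction gives
$$\rho(v)\,R_{|v|_m}\,\rho'(v)\ \text{ for all $v$ in $t$}\quad\Longrightarrow\quad \rho(t)\,R_{|t|_m}\,\rho'(t).\tag{1}$$

## 3. The congruence theorem

**Definition.** $P$ is *sound at $S$* if the following hold for every rule, closed substitution $\rho$ and mode $m$. All paths are taken in $\Gamma S$.

* **(S1)** If $\rho(H^-)$ holds in $S$, and $\rho(t)\Rightarrow^\beta_{|t|_m}\rho(y)$ for every $t\xrightarrow{\beta}y$ in $H^+$, then $\rho(s)\Rightarrow_m^\alpha\rho(u)$.
* **(S2)** If $\rho(H^-)$ holds in $\Gamma S$, then for no $t\overset{\gamma}{\nrightarrow}$ in $H^-$ is there a $q$ with $\rho(t)\Rightarrow^\gamma_{|t|_1}q$.

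**Theorem A.** Let $P$ be complete and $\Lambda$-typed, with LTS $T$. Suppose that either

* **(a)** $P$ is sound at $T$ and every $P+G$ is complete, or
* **(b)** $P$ is sound at every $S\subseteq T$.

Then $P$ is $\Lambda$-compositional.

With negative premises, soundness at $T$ alone does not suffice. Take constants $0,p,q$ with $q\xrightarrow{\tau}p\xrightarrow{b}0$, all arguments liquid, and the rules
$$\frac{x\xrightarrow{b}y\qquad g(x)\overset{a}{\nrightarrow}}{f(x)\xrightarrow{a}0},\qquad\qquad\frac{x\xrightarrow{\tau}y\qquad y\xrightarrow{b}z\qquad f(x)\overset{a}{\nrightarrow}}{g(x)\xrightarrow{a}0}.$$
This TSS is complete, and its only other transitions are $f(p)\xrightarrow{a}0$ and $g(q)\xrightarrow{a}0$. It is sound at $T$; for (S1), only $x=p$ and $x=q$ need checking. Yet $p\approx_1q$ and $f(p)\not\approx_1f(q)$.

### The saturated extension

For every closed term $p$, add constants $[p]_0$ and $[p]_1$ with the axioms
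$$[p]_m\xrightarrow{\alpha}[p']_1\qquad\text{whenever }p\Rightarrow_m^\alpha p'\text{ in }T.$$
Call the result $P'$, and write $\Gamma',L',U'$ accordingly. Let $h$ map closed terms of $P'$ to closed terms of $P$ by replacing each $[p]_m$ with $p$.

Let $W_0$ be the set of closed terms of $P'$ containing no constant $[\cdot]_1$. Let $W_1\supseteq W_0$ be the set of those containing such constants only at liquid positions. Thus $f(\vec t)\in W_m$ iff each $t_i\in W_{m_{f,i}}$.

A substitution $\sigma$ is *$m$-typed* for a rule of $P$ if $\sigma(v)\in W_{|v|_m}$ for all its variables. As in (1), this gives $\sigma(t)\in W_{|t|_m}$ for the target and for all left-hand sides of premises. A $0$-typed substitution is also $1$-typed.

A *guard* is a set $\sigma(H^-)$, for a rule of $P$ and a $1$-typed $\sigma$. For transition sets $S'$ over $P'$ and $S$ over $P$, define
$$N'(S')=\{\text{guards that hold in }S'\},\qquad N(S)=\{\text{guards whose $h$-image holds in }S\}.$$
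Both maps are antitone and turn unions into intersections.

**Lemma 2 (projection).** Let $S\subseteq T$, let $P$ be sound at $S$, and suppose $N'(S')\subseteq N(S)$. If $t\in W_m$ and $t\xrightarrow{\alpha}t'$ is in $\Gamma'S'$, then $t'\in W_1$ and $h(t)\Rightarrow_m^\alpha h(t')$ in $\Gamma S$. Consequently $N(\Gamma S)\subseteq N'(\Gamma'S')$.

*Proof.* Use induction on the derivation. If $t=[p]_k$, then $k\le m$, and the claim follows from $T=\Gamma T\subseteq\Gamma S$.

Otherwise the derivation ends with a rule of $P$ under a substitution $\sigma$ with $\sigma(x_i)\in W_{|x_i|_m}$. Go through the premises $t_j\xrightarrow{\beta_j}y_j$ in dependency order. The variables of $t_j$ have already been treated, so $\sigma(t_j)\in W_{|t_j|_m}$. The induction hypothesis gives
$$\sigma(y_j)\in W_1\qquad\text{and}\qquad h\sigma(t_j)\Rightarrow^{\beta_j}_{|t_j|_m}h\sigma(y_j).$$
So $\sigma$ is $m$-typed and $t'=\sigma(u)\in W_1$. The guard $\sigma(H^-)$ holds in $S'$, so its image holds in $S$. Now apply (S1) to $h\sigma$.

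For the last assertion, take a guard $\sigma(H^-)$ whose image holds in $\Gamma S$. If one of its literals $\sigma(t)\overset{\gamma}{\nrightarrow}$ failed in $\Gamma'S'$, then $h\sigma(t)$ would have a $\Rightarrow^\gamma_{|t|_1}$-successor in $\Gamma S$. This contradicts (S2). ∎

**Lemma 3 (lifting).** Let $S\supseteq T$ and $N(S)\subseteq N'(S')$. If $t\in W_1$ and $h(t)\xrightarrow{\alpha}p'$ is in $\Gamma S$, then $t\xrightarrow{\alpha}t'$ is in $\Gamma'S'$ for some $t'\in W_1$ with $h(t')=p'$. Consequently $N'(\Gamma'S')\subseteq N(\Gamma S)$.

*Proof.* Use induction on the derivation of $h(t)\xrightarrow{\alpha}p'$. If $t=[p]_k$, take $t'=[p']_1$, using $\Gamma S\subseteq T$.

Otherwise $t=f(\dots)$, and the derivation ends with a rule for $f$ under some $\rho$. We construct a $1$-typed $\sigma$ with $h\sigma=\rho$. Map the $x_i$ to the arguments of $t$. Then, in dependency order, apply the induction hypothesis to $\sigma(t_j)\in W_1$ and $\rho(t_j)\xrightarrow{\beta_j}\rho(y_j)$, and let $\sigma(y_j)$ be the resulting target.

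The image of the guard $\sigma(H^-)$ holds in $S$, so the guard holds in $S'$. Hence the rule applies, and we take $t'=\sigma(u)$.

The last assertion follows because a transition violating the image of a guard lifts to one violating the guard. ∎

Write $t\,B\,t'$ if $t'$ arises from $t$ by replacing occurrences of constants $[p]_k$ by constants $[q]_k$ with $p\approx_kq$. This is a congruence on the closed terms of $P'$.

**Lemma 4.** $B$ is a strong bisimulation on $L'$.

*Proof.* The class of transition sets on which $B$ is a strong bisimulation contains $\emptyset$ and is closed under unions. So it suffices to show that it is closed under $\Gamma'$.

Let $S'$ be in the class and let $t\,B\,t'$. Use induction on the derivation of a transition of $t$ in $\Gamma'S'$. For $t=[p]_k$, use that $(\approx_0,\approx_1)$ matches $\Rightarrow_k^\alpha$-steps.

For a rule of $P$ under $\sigma$, let $\sigma'$ map the $x_i$ to the arguments of $t'$. Extend $\sigma'$ in dependency order, using the induction hypothesis, so that the positive premises hold and $\sigma(v)\,B\,\sigma'(v)$ for all $v$. The negative premises hold under $\sigma'$ because $B$ is a strong bisimulation on $S'$. Hence $t'\xrightarrow{\alpha}\sigma'(u)$, and $\sigma(u)\,B\,\sigma'(u)$. ∎

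### Proof of Theorem A

We first prove
$$N'(L')\subseteq N(T).\tag{2}$$

*Under (a).* Let $\mathcal C=\{S':N'(S')=N(T)\}$. This class contains $h^{-1}(T)$, since $h$ is onto. It is closed under nonempty unions. It is closed under $\Gamma'$ by Lemmas 2 and 3 with $S=T$.

Its largest member $S^*$ therefore satisfies $\Gamma'^2S^*\subseteq S^*$, so $L'\subseteq S^*$. Since $P'$ is complete, $\Gamma'S^*\subseteq\Gamma'L'=L'$. Hence $N'(L')\subseteq N'(\Gamma'S^*)=N(T)$.

*Under (b).* The sets $S\subseteq T$ with $N'(L')\subseteq N(S)$ include $\emptyset$ and are closed under unions. Let $S$ be the largest one.

Lemma 2 gives $N(\Gamma S)\subseteq N'(U')$. Since $\Gamma S\supseteq T$, Lemma 3 then gives $N'(L')\subseteq N(\Gamma^2S)$. Also $\Gamma^2S\subseteq T$, so maximality gives $\Gamma^2S\subseteq S$. As $T$ is the least fixed point of $\Gamma^2$, we get $S=T$. This proves (2).

By (2) and Lemma 2, transitions in $L'\subseteq U'$ from terms in $W_m$ project to $\Rightarrow_m$-steps of $T$. Lemma 2 also gives $N(T)\subseteq N'(U')$. So, by Lemma 3, transitions of $T$ lift to $\Gamma'U'=L'$. Define
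$$R_m=\{(h(t),h(t')):t,t'\in W_m,\ t\,B\,t'\}.$$
These relations are symmetric. They form a simulation pair: lift a transition of $h(t)$ to $t$, transfer it to $t'$ by Lemma 4, and project it. Hence $R_m\subseteq{\approx_m}$.

Finally, suppose $p_i\approx_{m_{f,i}}q_i$ for all $i$. The terms $f(\dots,[p_i]_{m_{f,i}},\dots)$ and $f(\dots,[q_i]_{m_{f,i}},\dots)$ lie in $W_m$ and are $B$-related. So $f(\vec p)\approx_mf(\vec q)$. ∎

### The formats of Fokkink and van Glabbeek are a special case

**Proposition 5.** Let $P$ be a complete specification in the rooted delay (respectively weak) bisimulation format of [5], with predicate $\Lambda$. Then its LTS $T$ is the LTS of a $\Lambda$-typed TSS over the same signature that satisfies (a). Hence Theorem A implies Theorems 4–7 of [5].

*Proof.* We use the *ruloids* of $P$. These are derived rules $H/(t\xrightarrow{\alpha}u)$ whose premises test only variables of $t$. Their positive premises have distinct fresh variables as targets, and no other variables occur. Let $H^{s-}$ consist of the premises $x\overset{\gamma}{\nrightarrow}$ for which $x\overset{\tau}{\nrightarrow}$ is also in $H$. The following facts are from [5].

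* **(F1)** (Prop. 1 and §2.7.) The transitions of $\rho(t)$ are exactly the conclusions of those closed instances of ruloids with source $t$ that agree with $\rho$ on $t$ and have true premises. The *linear* ruloids suffice. This holds for every complete specification in ready simulation format.
* **(F2)** (Negative delay resistance, §3.) For each linear ruloid there is a ruloid with the same conclusion and with premises contained in $H^+\cup H^{s-}$.
* **(F3)** (Prop. 2.) If $\rho(H^{s-})$ holds and each positive premise $x\xrightarrow{\beta}y$ is realised under $\rho$ by a $\tau^*\beta$-path, then there is a $\tau^*\alpha$-path from $\rho(t)$ to $\rho(u)$.
* **(F4)** (Props. 3 and 6, for sources $f(\vec x)$.) These ruloids are $\Lambda$-typed. A liquid $x_i$ is never tested negatively, and is tested for $\tau$ only in its patience rule $x_i\xrightarrow{\tau}y\,/\,f(\dots x_i\dots)\xrightarrow{\tau}f(\dots y\dots)$. In the weak format, every argument enclosing an occurrence of a $y_j$ in $u$ has a patience rule.

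Let $Q$ consist of the rules $(H^+\cup H^{s-})/(f(\vec x)\xrightarrow{\alpha}u)$, for all linear ruloids with a source $f(\vec x)$ of distinct variables. Then $Q$ is $\Lambda$-typed. Every $Q+G$ is complete by Lemma 1, ranking terms by size. By (F1), (F2) and structural induction, the LTS of $Q$ is $T$.

Every negative premise of $Q$ tests a frozen argument, which is also required to have no $\tau$-transition. This gives (S2).

Patience rules satisfy (S1). In any other rule, (F4) shows that the paths in the hypothesis of (S1) are nonempty. In the delay case, (F3) now gives (S1).

In the weak case, cut off the trailing $\tau$-steps of the paths for visible premises, and let $\rho'$ assign the new endpoints to the $y_j$. Then (F3) gives a $\tau^*\alpha$-path from $\rho(s)$ to $\rho'(u)$. The patience rules in (F4) give a $\tau^*$-path from $\rho'(u)$ to $\rho(u)$. ∎

## 4. A rule format with lookahead

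A *derivation from $K$*, for a set $K$ of open literals, is a well-founded tree of instances of rules of $P$. It has one child for each premise, and its remaining leaves are hypotheses from $K$. Negative literals can only be hypotheses.

An *$m$-chain for $s\xrightarrow{\alpha}u$ from $K$* is a path of open literals from $s$ to $u$, each derived from $K$, whose label word is allowed for $\Rightarrow_m^\alpha$.

A function symbol is *$\tau$-free* if none of its rules has conclusion label $\tau$.

**Definition.** $P$ is in **lookahead format** if it is $\Lambda$-typed, and every rule $H/(s\xrightarrow{\alpha}u)$ has finitely many positive premises and satisfies the following four conditions. The variable $z$ is fresh.

**(L) Leading $\tau$.** Take any positive premise $t\xrightarrow{\beta}y$ where $t$ is not headed by a $\tau$-free symbol, and replace it by $t\xrightarrow{\tau}z$ and $z\xrightarrow{\beta}y$. From the resulting set one can derive either $s\xrightarrow{\alpha}u$, or both $s\xrightarrow{\tau}v$ and $v\xrightarrow{\alpha}u$ for some $v$. Each positive hypothesis is used at most once in total.

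**(R) Trailing $\tau$** (weak case only). Replace any visible positive premise $t\xrightarrow{b}y$ by $t\xrightarrow{b}z$ and $z\xrightarrow{\tau}y$. From the resulting set there is a $0$-chain for $s\xrightarrow{\alpha}u$. Each derivation in the chain uses each visible positive hypothesis at most once.

**(Z) Vanishing $\tau$.** Let $m$ be a mode and $Z$ a nonempty set of premises $t\xrightarrow{\tau}y$ with $|t|_m=1$. Define a substitution $\zeta$ in dependency order by $\zeta(y)=\zeta(t)$ for these premises, and as the identity elsewhere. Then there is an $m$-chain for $s\xrightarrow{\alpha}\zeta(u)$ from $\zeta(H\setminus Z)$.

**(N) Negative premises.** For every $t\overset{\gamma}{\nrightarrow}$ in $H$, one of the following holds.

1. The term $t$ has no running variable, and $t\overset{\tau}{\nrightarrow}$ is in $H$.
2. The label $\gamma$ is visible and $t=g(\dots)$, where $g$ is $\tau$-free or $P$ contains the rules
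$$\frac{g(\vec x)\xrightarrow{\tau}y\qquad y\xrightarrow{\delta}y'}{g(\vec x)\xrightarrow{\delta}y'}\qquad(\delta\in\{\tau,\gamma\}).$$

Condition (L) is modelled on the delayable premises of [5]. Like the "manifest" format there, the definition asks for certain derivations. For a finite TSS these are finitely many finite trees.

**Theorem B.** A TSS in lookahead format is sound at every $S$. If it is complete, then $\approx_0$ is a congruence, and so is $\approx_1$ when all arguments are liquid.

*Proof.* Work in $\Gamma S$. Call a closed rule instance *enabled* if its negative premises hold in $S$. The *cost* of a closed literal $p\xrightarrow{\beta}q$ is the least $k$ for which there is a $\tau^k\beta$-path from $p$ to $q$, or $\infty$ if there is none.

*Step 1. In an enabled instance, the cost of the conclusion is at most the total cost $n$ of the positive premises.*

Assume $n$ is finite and use induction on $n$. For $n=0$, apply the rule.

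Otherwise choose a premise of positive cost. Its left-hand side has a $\tau$-transition, so (L) applies. Instantiate $z$ by the state after the first step of a shortest path for this premise. The hypotheses in (L) then have total cost at most $n-1$.

All rule instances in the derivations given by (L) are enabled. No positive hypothesis is used twice, so the induction hypothesis applies at every node, working from the leaves. It shows that each node costs at most the sum over the hypotheses used to derive it. The one or two derived literals therefore have total cost at most $n-1$. Concatenating two of them adds at most $1$.

*Step 2. If all positive premises of an enabled instance hold as $\Rightarrow_0$-steps, then so does its conclusion.*

In the delay case this follows from Step 1. In the weak case, use induction on the number $n$ of premises of infinite cost. For $n=0$, use Step 1.

A premise of infinite cost is visible, and is realised by a path in $\tau^*b\tau^+$. Apply (R) to it, instantiating $z$ by the state just after $b$. Both new hypotheses have finite cost. So $n-1$ hypotheses of infinite cost remain, and all are visible.

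Consider one derivation in the chain. By Step 1, a node has infinite cost only if its subderivation uses one of these hypotheses. Each is used at most once, so each node has at most $n-1$ children of infinite cost. Working from the leaves, the induction hypothesis shows that every positive node holds as a $\Rightarrow_0$-step. Concatenating along the chain proves Step 2.

*Step 3: (S1).* Given $\rho$ and $m$, let $Z$ be the set of positive premises that do not hold as $\Rightarrow_0$-steps. If $Z$ is empty, use Step 2.

Otherwise each member of $Z$ has the form $t\xrightarrow{\tau}y$ with $|t|_m=1$ and $\rho(t)=\rho(y)$. Hence $\rho\zeta=\rho$. Under $\rho$, the positive literals of $\zeta(H\setminus Z)$ hold as $\Rightarrow_0$-steps, and the negative ones hold in $S$. By Step 2, every literal of the chain given by (Z) holds as a $\Rightarrow_0$-step. Concatenation gives $\rho(s)\Rightarrow_m^\alpha\rho(u)$.

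*Step 4: (S2).* Under (N1), a path forbidden by (S2) would start with $\tau$ or $\gamma$, and both are excluded by $\rho(H^-)$. Under (N2), a $\tau^k\gamma$-path from $\rho(t)$ yields a single $\gamma$-transition from $\rho(t)$, which is also excluded.

The congruence statement now follows from Theorem A(b). ∎

### Examples

**Two visible steps.** On its own, the first rule below distinguishes $a.b.0$ from $a.\tau.b.0$. Rules of this kind are the reason lookahead is excluded in [7, §2.4]. Together with the other four rules, and with all arguments liquid, it is in lookahead format:
$$\frac{x\xrightarrow{a}y\quad y\xrightarrow{b}z}{f(x)\xrightarrow{c}z}\qquad\frac{x\xrightarrow{\tau}y}{f(x)\xrightarrow{\tau}f(y)}\qquad\frac{x\xrightarrow{a}y\quad g(y)\xrightarrow{b}z}{f(x)\xrightarrow{c}z}$$
$$\frac{x\xrightarrow{b}y}{g(x)\xrightarrow{b}y}\qquad\frac{x\xrightarrow{\tau}y\quad g(y)\xrightarrow{b}z}{g(x)\xrightarrow{b}z}.$$
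An extra $\tau$ before $a$ is handled by the second rule. One between $a$ and $b$ is absorbed by the last three rules. One after $b$ is appended to the chain. For (Z), the second rule needs the empty chain and the fifth needs its remaining hypothesis.

**Saturation.** For $m=0,1$, let $\mathsf w_m$ be unary with a liquid argument. For all $\alpha$, give it the rules
$$\frac{x\xrightarrow{\alpha}y}{\mathsf w_m(x)\xrightarrow{\alpha}\mathsf w_m(y)}\qquad\frac{\mathsf w_m(x)\xrightarrow{\tau}y\quad y\xrightarrow{\alpha}z}{\mathsf w_m(x)\xrightarrow{\alpha}z}\qquad\frac{\mathsf w_m(x)\xrightarrow{\alpha}y\quad y\xrightarrow{\tau}z}{\mathsf w_m(x)\xrightarrow{\alpha}z},$$
the third only in the weak case. Add the axiom $\mathsf w_1(x)\xrightarrow{\tau}\mathsf w_1(x)$.

By induction on derivations in one direction and on paths in the other, the transitions of $\mathsf w_m(p)$ are exactly $\mathsf w_m(p)\xrightarrow{\alpha}\mathsf w_m(p')$ for $p\Rightarrow_m^\alpha p'$. In particular, $\mathsf w_m(p)\approx_1p$.

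**Lemma 6.** The saturation rules satisfy the conditions of the format. In their presence, every premise $\mathsf w_1(t)\overset{b}{\nrightarrow}$ satisfies (N). Moreover, (L), (R) and (Z) hold for any rule whose positive premises all have the form $\mathsf w_1(t)\xrightarrow{\beta}y$, or $\mathsf w_0(t)\xrightarrow{\beta}y$ with no running variable in $t$.

*Proof.* For the first saturation rule, (L) and (R) follow by applying it twice, and (Z) uses the empty chain. For the other two, (L) follows by two applications of these same two rule schemes. For (R) and (Z), the hypotheses themselves form the chain.

The claim about negative premises is (N2).

For a rule of the last kind, the second and third saturation rules recombine a split premise, after which the rule itself applies. This gives (L) and (R). In (Z), each removed premise has become an instance of the axiom for $\mathsf w_1$, so the rule itself again applies. ∎

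**Priority.** Given an order on $A$, the rules
$$\frac{\mathsf w_1(x)\xrightarrow{a}y\qquad\{\mathsf w_1(x)\overset{b}{\nrightarrow}:b>a\}}{\theta(x)\xrightarrow{a}\theta(y)}\qquad\qquad\frac{x\xrightarrow{\tau}y}{\theta(x)\xrightarrow{\tau}\theta(y)}$$
define a priority operator that looks through internal steps and stays in force during the whole run. They are in the format with all arguments liquid. Over any LTS of constants the TSS is complete, by ranking terms by their number of $\theta$'s. So even the unrooted equivalences are congruences for $\theta$.

## 5. Expressiveness

**Theorem C.**

1. Let $G$ be an LTS with operations $f^G$ on its states for which $\approx_m$ is a congruence. There is a complete TSS in lookahead format, containing $G$ as constants, in which $f(\vec g)\approx_mf^G(\vec g)$ for all $f$ and all states $\vec g$. For $m=1$, all arguments can be taken liquid.
2. The rule
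$$\frac{\mathsf w_1(x)\overset{b}{\nrightarrow}}{\mathsf{no}(x)\xrightarrow{a}0}$$
and the saturation rules form, over any LTS of constants, a complete TSS in lookahead format with all arguments liquid. There is an LTS $G$ on which $\mathsf{no}$ cannot be expressed, even up to $\approx_1$, by a term of any complete ready simulation specification containing $G$.

The TSS in part 1 is in general infinite, as is also permitted in [5].

*Proof of 1.* A *formula of sort $k\in\{0,1\}$* has one of two forms.

* $\operatorname{nor}\Phi$, where $\Phi$ is a set of formulas of sort $k$. It holds if no member of $\Phi$ holds.
* $\langle\beta\rangle_k\neg\varphi$, where $\varphi$ has sort $1$. It holds if some $\Rightarrow_k^\beta$-successor fails $\varphi$.

The sort is regarded as part of the formula. Two states are $\approx_k$-equivalent iff they satisfy the same formulas of sort $k$. This is the usual infinitary modal characterisation [5, §2.2], written with other connectives.

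For each $\approx_m$-class $C$ of $G$, choose a representative $g_C$ and a formula $\chi_C$ of sort $m$ that holds at exactly the states of $G$ outside $C$.

Take the constants of $G$, a constant $0$ without transitions, and the saturation rules. For every subformula $\varphi$ of a $\chi_C$, add a unary symbol $\mathsf t_\varphi$, whose argument is liquid iff $\varphi$ has sort $1$. Give these symbols the rules
$$\frac{\{\mathsf t_\varphi(x)\overset{a}{\nrightarrow}:\varphi\in\Phi\}}{\mathsf t_{\operatorname{nor}\Phi}(x)\xrightarrow{a}0}\qquad\qquad\frac{\mathsf w_k(x)\xrightarrow{\beta}y\qquad\mathsf t_\varphi(y)\overset{a}{\nrightarrow}}{\mathsf t_{\langle\beta\rangle_k\neg\varphi}(x)\xrightarrow{a}0}.$$
Let the arguments of each $f$ be liquid iff $m=1$. For every transition $f^G(g_{C_1},\dots,g_{C_n})\xrightarrow{\alpha}g'$, add
$$\frac{\{\mathsf t_{\chi_{C_i}}(x_i)\overset{a}{\nrightarrow}:1\le i\le n\}}{f(x_1,\dots,x_n)\xrightarrow{\alpha}g'}.$$
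The TSS is $\Lambda$-typed and the $\mathsf t_\varphi$ are $\tau$-free. By Lemma 6 it is in lookahead format.

To rank a closed term, first delete its leading $\mathsf w$'s. Its rank is then the lexicographically ordered pair
$$(\text{number of occurrences of symbols $f$ and $\mathsf t_\varphi$},\ \text{height of the head symbol}).$$
Here $\mathsf t_\varphi$ has the ordinal height of $\varphi$, each $f$ has a height above all of these, and $0$ and the states of $G$ have height $0$. Every transition in $\Gamma\emptyset$ leads to a term of rank $(0,0)$. Inspection of the rules now shows that Lemma 1 applies, so the TSS is complete.

By induction on $\varphi$, using $\mathsf w_k(p')\approx_1p'$, the term $\mathsf t_\varphi(p)$ has an $a$-transition iff $p$ satisfies $\varphi$. So if $g_i\in C_i$ for all $i$, then $f(\vec g)$ has exactly the transitions of $f^G(g_{C_1},\dots,g_{C_n})$. That state is $\approx_m$-equivalent to $f^G(\vec g)$.

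*Proof of 2.* The format conditions follow from Lemma 6. Completeness follows from Lemma 1, ranking terms by their number of $\mathsf{no}$'s.

Let $G$ have the transitions $\Omega\xrightarrow{\tau}\Omega$, $p_0\xrightarrow{b}0$ and $p_{n+1}\xrightarrow{\tau}p_n$. Then $\mathsf{no}(\Omega)\xrightarrow{a}0$, while no $\mathsf{no}(p_n)$ has a transition.

Consider a complete ready simulation specification containing $G$, and let $\sim_n$ be strong bisimilarity up to depth $n$. We show by induction on $n$ that every term preserves $\sim_n$. The case $n=0$ is trivial.

Suppose $\rho\sim_{n+1}\rho'$ on the variables of $t$. By (F1), a transition of $\rho(t)$ comes from a ruloid, whose premises test only those variables, for one step. These premises can therefore also be met under $\rho'$, with $\sim_n$-related targets. By the induction hypothesis, the two instances of the ruloid's target are $\sim_n$-related.

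If $v(x)$ expressed $\mathsf{no}(x)$, then $v(\Omega)$ would have a $\tau^{n-1}a$-path for some $n\ge1$. Since $\Omega\sim_np_n$, so would $v(p_n)$. This contradicts $v(p_n)\approx_1\mathsf{no}(p_n)$. ∎

## 6. An exact criterion for positive rules

Call a positive TSS *sound up to $\approx$ in mode $m$* if, in its LTS, every rule and closed substitution $\rho$ satisfy
$$\rho(t)\Rightarrow^\beta_{|t|_m}\rho(y)\ \text{ for all premises }t\xrightarrow{\beta}y\quad\Longrightarrow\quad\rho(s)\Rightarrow_m^\alpha p'\ \text{ for some }p'\approx_1\rho(u).$$

**Theorem D.** Let $P$ be positive and $\Lambda$-typed.

1. If $P$ is sound up to $\approx$ in both modes, then it is $\Lambda$-compositional.
2. Suppose all left-hand sides of premises are variables, with lookahead allowed. Then every $P+G$ is $\Lambda$-compositional **if and only if** every $P+G$ is sound up to $\approx$ in both modes.
3. Suppose in addition that all arguments are liquid, so that typing is automatic. Then $\approx_1$ is a congruence in every $P+G$ **if and only if** every $P+G$ is sound up to $\approx$ in mode $1$.

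*Proof of 1.* Define a two-mode version of Howe's relation, by recursion on the left term:
$$f(\vec p)\,R_m\,q\iff\text{there are $\vec q$ with $p_i\,R_{m_{f,i}}\,q_i$ for all $i$, and }f(\vec q)\approx_mq.$$
These relations are reflexive and compatible, and $R_0\subseteq R_1$. Also $p\,R_m\,q\approx_mq'$ implies $p\,R_m\,q'$. In particular, ${\approx_m}\subseteq R_m$.

The transitive closure $R_m^+$ is symmetric. To see this, use induction on the left term. With witnesses $\vec q$ as above, we have $q\,R_m\,f(\vec q)$, and $q_i\,R^+_{m_{f,i}}\,p_i$ by induction. Changing one argument at a time gives $f(\vec q)\,R_m^+\,f(\vec p)$.

We show that $(R_0,R_1)$ is a simulation pair, by induction on the derivation of the transition. Let $f(\vec p)\,R_m\,q$ with witnesses $\vec q$, and let the derivation end with a rule under $\rho$. Put $\rho'(x_i)=q_i$.

Go through the premises $t\xrightarrow{\beta}y$ in dependency order. By (1), $\rho(t)\,R_{|t|_m}\,\rho'(t)$. The induction hypothesis lets us choose $\rho'(y)$ with
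$$\rho'(t)\Rightarrow^\beta_{|t|_m}\rho'(y)\qquad\text{and}\qquad\rho(y)\,R_1\,\rho'(y).$$
Soundness gives $f(\vec q)\Rightarrow_m^\alpha p'\approx_1\rho'(u)$ for some $p'$. Since $f(\vec q)\approx_mq$, also $q\Rightarrow_m^\alpha q'\approx_1p'$ for some $q'$. By (1), $\rho(u)\,R_1\,\rho'(u)\approx_1q'$, and so $\rho(u)\,R_1\,q'$.

Thus $(R_0^+,R_1^+)$ is a symmetric simulation pair. Hence $R_m={\approx_m}$, and $(\approx_0,\approx_1)$ is compatible.

*Proof of 2.* Sufficiency is part 1 applied to $P+G$.

For necessity, extend $P+G$ by the constants $[p]_k$ of §3. This is again an extension of $P$ by constants, so it is $\Lambda$-compositional. Old terms keep exactly their transitions: in a derivation for an old term, induction on the derivation and the dependency order shows that all variables receive old terms. The pairs $([p]_k,p)$ and their converses then show that $[p]_k\approx_kp$.

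Suppose $\rho$ satisfies the weak premises of a rule in mode $m$. Put $\sigma(v)=[\rho(v)]_{|v|_m}$. All left-hand sides of premises are variables, so $\sigma$ satisfies the premises as single transitions. Hence $\sigma(s)\xrightarrow{\alpha}\sigma(u)$.

Compositionality and (1) give $\sigma(s)\approx_m\rho(s)$ and $\sigma(u)\approx_1\rho(u)$. Therefore $\rho(s)\Rightarrow_m^\alpha p'$ for some $p'\approx_1\rho(u)$.

*Proof of 3.* For $m=1$, every argument, variable and left-hand side of a premise now has mode $1$. So both arguments above apply using only $R_1$, $\approx_1$ and $[\cdot]_1$. ∎

**Example.** Take interleaving $\|$ and replication, with all arguments liquid:
$$\frac{x\xrightarrow{\alpha}y}{!x\xrightarrow{\alpha}y\,\|\,!x}.$$
Exact lax soundness fails, since $!0$ cannot reach $0\,\|\,!0$. But a nonempty path from $p$ to $p'$ gives a path with the same labels from $!p$ to $p'\,\|\,!p$. For the empty path, $!p$ and $p\,\|\,!p$ are strongly bisimilar, as is well known. The interleaving rules are plainly sound, so Theorem D applies.

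## 7. Recursion

Now allow terms $\langle X|E\rangle$, where $E$ is a finite system of equations $Y=E_Y$. Recursion may be unguarded, and terms are taken up to renaming of bound variables.

As in [9], a closed term $\langle X|E\rangle$ inherits all transitions of its *unfolding* $E_X[\langle Y|E\rangle/Y]_Y$. We add this clause to the definition of $\Gamma$. Since $\Rightarrow_0$-paths are nonempty, we have:

**(U)** Every $\Rightarrow_0^\alpha$-step of the unfolding is also one of $\langle X|E\rangle$.

Extend $\approx_m$ to open terms by requiring it for all closed instances.

**Theorem E.** Let $P$ be in lookahead format, and add recursion.

1. If the resulting specification is complete, then $\approx_0$ is a *lean congruence*: $\rho(v)\approx_0\rho'(v)$ for every term $v$, whenever the closed substitutions $\rho,\rho'$ are pointwise $\approx_0$-related.
2. If $P$ is positive, then $\approx_0$ is a *full congruence*: in addition, closed terms $\langle X|E\rangle$ and $\langle X|E'\rangle$ are $\approx_0$-related whenever $E_Y\approx_0E'_Y$ for all $Y$.

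*Proof of 1.* The proof of soundness in Theorem B is unchanged. In the proof of Theorem A(b), declare every position inside a recursion construct frozen. A recursion term in $W_1$ then lies in $W_0$, and so does its unfolding. Unfolding commutes with $h$ and preserves $B$.

Each of Lemmas 2–4 gains one case, for a recursion term. It follows from the induction hypothesis applied to the unfolding. In Lemma 2, apply that hypothesis in mode $0$ and then use (U). The rest of the proof is unchanged.

Finally, substituting $[\rho(x)]_0$ and $[\rho'(x)]_0$ for the free variables $x$ of $v$ gives two $B$-related terms of $W_0$. Hence $\rho(v)\approx_0\rho'(v)$.

*Proof of 2.* We use only soundness up to $\approx$, which follows from (S1). Define $R_m$ on open terms by the clause in §6 together with two more:

* $X\,R_m\,v$ iff $X\approx_mv$.
* $\langle X|E\rangle\,R_m\,v$ iff there is an $E'$ with $E_Y\,R_0\,E'_Y$ for all $Y$, and $\langle X|E'\rangle\approx_mv$.

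The elementary properties of $R_m$ persist. So does the symmetry of $R_m^+$, since the finitely many equations can be changed one at a time.

These relations are substitutive. Suppose $t\,R_m\,v$, and let $\rho,\rho'$ replace some variables by $R_0$-related closed terms. Then $\rho(t)\,R_m\,\rho'(v)$, by induction on $t$. The only case that is not immediate is a replaced variable $X$, where $\rho(X)\,R_0\,\rho'(X)\approx_m\rho'(v)$.

Taking $\rho=\rho'$ shows that, for related closed terms, the witnesses $f(\vec q)$ and $\langle X|E'\rangle$ may be chosen closed. The same holds for the intermediate terms of an $R_m^+$-chain.

The simulation proof in §6, for closed terms, gains one case. Let $\langle X|E\rangle\,R_m\,q$ with witness $E'$, and let $\langle X|E\rangle\xrightarrow{\alpha}p'$. By substitutivity the two unfoldings are $R_0$-related. The induction hypothesis and (U) give $\langle X|E'\rangle\Rightarrow_0^\alpha p''$ with $p'\,R_1\,p''$. Then $q\Rightarrow_m^\alpha q'\approx_1p''$ for some $q'$, so $p'\,R_1\,q'$.

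As before, $R_m={\approx_m}$ on closed terms. If $E_Y\approx_0E'_Y$ for all $Y$, then $\langle X|E\rangle\,R_0\,\langle X|E'\rangle$, which proves the claim. ∎

We do not prove full congruence in the presence of negative premises. That case is left open in [9] even for strong bisimilarity.
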